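\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\vx}[1]{\langle #1\rangle}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\sgn}{sgn}

\title[Compact type clutching is not sufficient]{Necklace classes and the insufficiency of compact type clutching on moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

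\begin{abstract}
Wong's implemented algorithm for the spin components of strata of differentials assumes that, for $g\geq 1$ and $n\geq 3$, a class of degree at most $2g-3+n$ on $\Mb_{g,n}$ is determined by its pullbacks to the separating boundary divisors. We disprove this in every genus $g\geq 4$. The counterexamples are explicit tautological classes of degree $2g-3+n$, supported on cycles of curves. We find all linear relations among them, and deduce that for suitable $n$ the kernel of the pullback grows exponentially with $g$. Our smallest example is a signed sum of $60$ boundary strata of $\Mb_{4,5}$.

We also show that, once the self-loop graph is included, clutching pullbacks determine tautological classes in the next degree $2g-2+n$ as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a tuple of $n$ even integers with sum $2g-2$. The stratum of differentials of signature $\mu$ splits according to spin parity, and the closures of the two parts define classes on $\Mb_{g,n}$. In \cite{Won22}, Wong computes the difference of these classes, the \emph{spin stratum class}, from its pullbacks under the clutching maps
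\[
\xi_\Gamma:\Mb_\Gamma=\prod_{v\in V(\Gamma)}\Mb_{g(v),n(v)}\longrightarrow\Mb_{g,n}
\]
of the one-edge stable graphs $\Gamma$. The method goes back to Arbarello and Cornalba \cite{AC98}. They proved that, for $g,n\geq1$, these pullbacks are jointly injective on $\mathrm H^j(\Mb_{g,n};\Q)$ when $j\leq 2g-3+n$.

The self-loop graph $\Gamma_0$ is expensive in Wong's recursion, since each use of it creates a new pair of simple poles. This leads one to study
\[
K^j_{g,n}=\ker\Big(\bigoplus_{\Gamma\neq\Gamma_0}\xi_\Gamma^*:\mathrm H^j(\Mb_{g,n};\Q)\longrightarrow\bigoplus_{\Gamma\neq\Gamma_0}\mathrm H^j(\Mb_\Gamma;\Q)\Big),
\]
where $\Gamma$ runs over the one-edge graphs of compact type. The \emph{sufficiency of compact type clutching} \cite[Assumption 5.3]{Won22} is the following strengthening of the theorem of Arbarello and Cornalba:
\begin{equation}\label{eq:assumption}
K^j_{g,n}=0\qquad\text{for }g\geq1,\ n\geq3,\ j\leq 2g-3+n.
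\end{equation}
Wong verified it by computer for ten pairs $(g,n)$, among them $(2,5)$, $(3,4)$ and $(4,3)$.

The correctness theorem for his implementation \cite[Theorem 1.5]{Won22} has three hypotheses. The first is that spin stratum classes are tautological. This was proved by Holmes, Politopoulos and Sauvaget \cite{HPS25}, together with the spin double ramification formula conjectured in \cite{CSS21}. The second is the completeness of the generalised Faber--Zagier relations, which is now known to fail in cohomology \cite{CKPPPS26}. The third is \eqref{eq:assumption}. In this paper we show that it is false, already on the tautological ring.

\subsection{Outline of the construction}

Consider a cycle of curves in which every component carries one marking. Some components have genus one, and the others are rational. Such a curve can acquire a separating node in only one way: an elliptic component splits off as a tail and leaves a rational component behind in the cycle. By Keel's relations, adjacent rational components can be exchanged. So if a rational component is placed once to the left and once to the right of the elliptic one, with suitable signs, the two degenerations cancel.

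With $l$ elliptic components, this seems to need $l$ rational components, which gives a class of degree $2g-2+n$. Our main observation is that, once the markings are antisymmetrised, $l-1$ of them are enough. The resulting class has degree $2g-3+n$. To see why, write $E$ and $s$ for an elliptic and a rational component, and treat them as odd letters with $s^2=0$. The class then has the shape
\[
\operatorname{tr}(E_1\,dE_2\cdots dE_l),\qquad dE=sE+Es .
\]
Integration by parts moves the undifferentiated letter to any position, so each tail cancels. This pattern is that of the cyclic cocycles of Connes \cite{Con85}; we use it only as a guide. To reach every genus, we replace the elliptic components by components of any genus, decorated with a suitable class.

\subsection{Main results}

A \emph{composition} is a finite sequence of positive integers. We write $\bar\bh$ for the reverse of a composition $\bh$, and $\R^*$ resp.\ $\RH^*$ for the tautological ring in Chow resp.\ in cohomology. The former is graded by codimension, the latter by cohomological degree.

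\begin{thm}\label{thm:main}
Let $l\geq3$, $n=2l-1$ and $g\geq l+1$. For each composition $\bh=(h_1,\dots,h_l)$ of $g-1$, the necklace class
\[
\alpha(\bh)\in\R^{g+l-2}(\Mb_{g,n})
\]
of Definition~\ref{df:necklace} has cohomological degree $2g-3+n$, and the following hold.
\begin{enumerate}
\item We have $\xi_\Gamma^*\alpha(\bh)=0$ in the Chow ring for every one-edge graph $\Gamma$ of compact type.
\item The class $\alpha(\bh)$ is invariant under rotation of $\bh$, and $\alpha(\bar\bh)=(-1)^{l-1}\alpha(\bh)$. These relations span all linear relations among the cohomology classes of the $\alpha(\bh)$.
\item The group $S_n$ acts on $\alpha(\bh)$ by the sign character. The class vanishes on the locus of curves of compact type, and its integral against any polynomial in $\psi$-, $\kappa$- and $\lambda$-classes is zero.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:false}
The space $K^{2g-3+n}_{g,n}$ contains a non-zero tautological class if
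\[
n\equiv1 \bmod 4,\ \ 5\leq n\leq 2g-3,\qquad\text{or}\qquad n\equiv3\bmod 4,\ \ 7\leq n\leq 2g-9.
\]
In the first case,
\[
\dim\big(K^{2g-3+n}_{g,n}\cap\RH^*(\Mb_{g,n})\big)\geq\frac1{n+1}\binom{g-2}{(n-1)/2}.
\]
In particular, \eqref{eq:assumption} fails for $n=5$ and every $g\geq4$.
\end{cor}

For $n$ close to $g$, the lower bound has order $2^g/g^{3/2}$. The decoration on the components of higher genus is given by the next result.

\begin{prop}\label{prop:tau}
For every $h\geq2$ there is a class $\tau_h\in\R^{h-1}(\Mb_h)$ which pulls back to zero under every one-edge clutching map of compact type and satisfies $\lambda_h\tau_h=\lambda_h\lambda_{h-1}$.
\end{prop}

If the self-loop graph is kept, the range of Arbarello and Cornalba can instead be enlarged on the tautological ring. For $n=2$, the following was proved for all cohomology classes in \cite[Proposition 5.1]{Won22}.

\begin{prop}\label{prop:critical}
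Let $g\geq1$ and $n\geq2$. A class in $\RH^{2g-2+n}(\Mb_{g,n})$ is zero if its pullbacks under all one-edge clutching maps are zero.
\end{prop}

Cycles of curves with Hodge classes at the vertices also occur in the work of Blot, Shadrin and Singh \cite{BSS25}, which builds on that of Oberdieck and Pixton. The condition $n\equiv1\bmod4$ is the usual condition for a polygon to survive in a graph complex; see for instance \cite{Con07}.

\subsection{Applications}

By Corollary~\ref{cor:false}, the hypothesis of \cite[Theorem 1.5]{Won22} is false as soon as its range includes $(g,n)=(4,5)$. The degree $2g-3+n$ is the degree of the spin stratum class of signature $(m_1,m_2,m_3,(-1,-1)^t)$, where some $m_i$ is negative and the simple poles are paired by residue conditions. For $(g,n)$ as in the corollary, the linear system given by the compact type pullbacks of this class has more than one solution. By Theorem~\ref{thm:main}(3), adding Hodge integrals to the system does not repair this. In the other direction, the signatures $(a,-b,(-1,-1)^t)$ lie just outside the range of injectivity used in \cite{Won22} when $t\geq1$. Their degree is the one covered by Proposition~\ref{prop:critical}.

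Our results have the following limits. All our counterexamples lie in the top degree of the range \eqref{eq:assumption}. We do not decide \eqref{eq:assumption} in lower degrees, nor for $n=3,4$. In particular, we give no counterexample in the degrees $2g-2$ and $2g$ of strata without residue conditions, and nothing here contradicts the computations in \cite{Won22}. Since our classes are alternating, they can be excluded by imposing the symmetry between two paired simple poles. We do not know whether this always restores uniqueness.

\section{Background}\label{sec:background}

In this section, we recall the results that we need. We work over $\mathbb C$, with moduli stacks and rational coefficients.

\subsection{Pulling back a boundary class}

Let $A$ and $B$ be stable graphs of genus $g$ with $n$ legs. A \emph{generic $(A,B)$-graph} is a stable graph $\Gamma$ with contractions to $A$ and to $B$, such that every edge of $\Gamma$ survives in at least one of them. We regard $E(A)$ and $E(B)$ as subsets of $E(\Gamma)$. By \cite[Appendix A]{GP03}, for a class $\gamma$ on $\Mb_A$ we have
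\begin{equation}\label{eq:GP}
\xi_B^*\xi_{A*}\gamma=\sum_\Gamma\xi_{\Gamma\to B\,*}\Big(\xi_{\Gamma\to A}^*\gamma\cdot\prod_{(f,f')\in E(A)\cap E(B)}(-\psi_f-\psi_{f'})\Big).
\end{equation}
The sum is over isomorphism classes of generic $(A,B)$-graphs, the two contractions being part of the data. An edge of $A$ or $B$ is separating in $\Gamma$ if and only if it is separating in $A$ or $B$ respectively.

\subsection{Hodge integrals}

The class $\lambda_k$ on $\Mb_{k,m}$ pulls back to zero on $\Mb_\Gamma$ unless $\Gamma$ is a tree. For $k\geq1$, put
\[
c_k=2k\int_{\Mb_{k,1}}\lambda_k\lambda_{k-1}\psi_1^{k-1}=\frac{|B_{2k}|}{2^{2k-1}(2k-1)!!}>0,
\]
where $B_{2k}$ is the Bernoulli number; the evaluation is due to Faber \cite{Fab99}. The string and dilaton equations give
\begin{equation}\label{eq:hodge}
\int_{\Mb_{k,2}}\lambda_k\lambda_{k-1}\psi_1^{k-1}(\psi_1+\psi_2)=\int_{\Mb_{k,3}}\lambda_k\lambda_{k-1}\psi_1^{k}\psi_2=c_k .
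\end{equation}

\subsection{Chiodo classes}

Let $h\geq1$ and $2h-2+m>0$. Let $\epsilon:\Mb^{\,r}_{h,m}\to\Mb_{h,m}$ be the moduli space of $r$-th roots of the trivial line bundle on twisted stable curves, with no twisting at the markings. A curve has $r^{2h}$ roots, and $\epsilon$ has degree $r^{2h-1}$. Let $\mathcal L$ be the universal root on the universal curve $\pi$. The class
\[
\Omega^r_{h,m}=r^{1-2h}\,\epsilon_*\,c(-R\pi_*\mathcal L)
\]
is the average of the total Chern class over all roots. Chiodo's formula \cite{Chi08}, in the form of \cite[Corollary 4]{JPPZ17}, reads
\begin{equation}\label{eq:chiodo}
\Omega^r_{h,m}=\sum_\Gamma\frac1{r^{b_1(\Gamma)}}\sum_{w}\xi_{\Gamma*}P_\Gamma(w/r).
\end{equation}
Here $\Gamma$ runs over all stable graphs. The inner sum is over the $r^{b_1(\Gamma)}$ functions $w$ from the half-edges to $\{0,\dots,r-1\}$ which vanish on the legs and sum to $0$ modulo $r$ at each edge and at each vertex. The expression $P_\Gamma(w/r)$ is a polynomial in the numbers $w(f)/r$ and in the $\psi$- and $\kappa$-classes of $\Mb_\Gamma$. We only need to know that its coefficients are rational and independent of $r$.

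For the clutching map $\xi:\Mb_{h_1,1}\times\Mb_{h_2,1}\to\Mb_{h_1+h_2}$ we have
\begin{equation}\label{eq:split}
\xi^*\Omega^r_{h_1+h_2,0}=\Omega^r_{h_1,1}\otimes\Omega^r_{h_2,1}.
\end{equation}
This is a case of the splitting property of Chiodo classes \cite{LPSZ17}. Indeed, a root has trivial monodromy at the separating node, so it amounts to a pair of roots on the two sides. Normalising the node changes $R\pi_*\mathcal L$ by a torsion line bundle.

\section{A class vanishing on the separating boundary of $\Mb_h$}\label{sec:tau}

In this section, we construct $\tau_h$. The double ramification cycle is obtained in \cite{JPPZ17} from the behaviour of Chiodo classes at $r=0$. We let $r$ tend to infinity instead.

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
The space $\R^*(\Mb_{h,m})$ is finite-dimensional, so we can take limits in $\R^*(\Mb_{h,m})\otimes\mathbb R$. In \eqref{eq:chiodo}, the points $w/r$ are the $r$-torsion points of the torus $\mathrm H_1(\Gamma,\mathbb R/\Z)$. On this torus, $P_\Gamma$ is a piecewise polynomial function with rational coefficients, and the pieces are rational polytopes. The averages in \eqref{eq:chiodo} are Riemann sums for its integral, which is rational. Hence the limit
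\[
\Omega_{h,m}=\lim_{r\to\infty}\Omega^r_{h,m}
\]
exists and lies in $\R^*(\Mb_{h,m})$.

We claim that $\Omega_{h,m}$ vanishes in codimension at least $h$. If a root has a non-zero section, then the $r$-th power of that section is a non-zero constant, so the root is trivial. On the components of $\Mb^{\,r}_{h,m}$ which parametrise non-trivial roots, $-R\pi_*\mathcal L$ is therefore a vector bundle of rank $h-1$. The component of the trivial root contributes $r^{-2h}c(\mathbb E^\vee)$, where $\mathbb E$ is the Hodge bundle. So the part of $\Omega^r_{h,m}$ of codimension at least $h$ equals $(-1)^hr^{-2h}\lambda_h$. It tends to zero, as claimed.

Let $\tau_h$ be $(-1)^{h-1}$ times the codimension $h-1$ part of $\Omega_{h,0}$. If $h=h_1+h_2$, then \eqref{eq:split} gives $\xi^*\Omega_{h,0}=\Omega_{h_1,1}\otimes\Omega_{h_2,1}$. By the claim, the right hand side vanishes in codimension greater than $h-2$. Thus $\xi^*\tau_h=0$.

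Finally, only trees contribute to $\lambda_h\Omega^r_{h,0}$, and on a tree we must have $w=0$. So $\lambda_h\Omega^r_{h,0}$ is independent of $r$. For $r=1$ it equals $\lambda_hc(\mathbb E^\vee)$, which gives $\lambda_h\tau_h=\lambda_h\lambda_{h-1}$.
\end{proof}

We also write $\tau_h$ for the pullback of this class to $\Mb_{h,m}$. We put $\tau_1=1$ on $\Mb_{1,m}$, so that $\lambda_h\tau_h=\lambda_h\lambda_{h-1}$ for all $h\geq1$.

\begin{lm}\label{lm:tree}
Let $\Gamma$ be a stable tree of genus $h\geq1$. If $\Gamma$ has two or more vertices of positive genus, then $\xi_\Gamma^*\tau_h=0$. Otherwise, $\xi_\Gamma^*\tau_h$ is the class $\tau_h$ of the unique vertex of positive genus.
\end{lm}

\begin{proof}
This is clear for $h=1$. For $h\geq2$, consider the map $\Mb_\Gamma\to\Mb_h$. In the first case it factors through a one-edge clutching map of compact type. In the second case it is the forgetful map of the vertex of genus $h$.
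\end{proof}

\section{Necklace classes and their clutching pullbacks}\label{sec:necklace}

In this section, we define the classes $\alpha(\bh)$ and prove that their compact type pullbacks vanish. From now until the end of Section~\ref{sec:pairing}, we fix $l\geq3$, $n=2l-1$ and $g\geq l+1$.

\subsection{Definition of the classes}

Let $\bg=(g_1,\dots,g_n)$ be non-negative integers with sum $g-1$, and let $\sigma\in S_n$. Let $A(\bg,\sigma)$ be the cycle with $n$ vertices whose $i$-th vertex has genus $g_i$ and carries the single leg $\sigma(i)$. It is a stable graph of genus $g$. Put
\begin{equation}\label{eq:bracket}
[g_1,\dots,g_n]=\sum_{\sigma\in S_n}\sgn(\sigma)\,\xi_{A(\bg,\sigma)*}\Big(\prod_{g_i>0}\tau_{g_i}\Big),
\end{equation}
where $\tau_{g_i}$ is placed at the $i$-th vertex.

Since $n$ is odd, a rotation is an even permutation, so the bracket is invariant under rotation of its entries. A reflection is a product of $l-1$ transpositions, so reversing the entries multiplies the bracket by $(-1)^{l-1}$.

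\begin{df}\label{df:necklace}
Let $\bh=(h_1,\dots,h_l)$ be a composition of $g-1$, with indices read modulo $l$. Its \emph{necklace class} is
\[
\alpha(\bh)=\sum_{j\in\Z/l}[h_j,0,h_{j+1},0,\dots,0,h_{j+l-1}].
\]
\end{df}

Each summand has $l-1$ vertices of genus zero, and exactly one pair of adjacent vertices of positive genus. Its codimension is $n+\sum_i(h_i-1)=g+l-2$. The class $\alpha(\bh)$ is alternating and invariant under rotation of $\bh$, and $\alpha(\bar\bh)=(-1)^{l-1}\alpha(\bh)$.

\subsection{Vanishing of the compact type pullbacks}

\begin{prop}\label{prop:vanish}
If $B$ is a one-edge graph of compact type, then $\xi_B^*\alpha(\bh)=0$.
\end{prop}

\begin{proof}
We apply \eqref{eq:GP} to a cycle $A=A(\bg,\sigma)$. No edge of $A$ is separating, so there is no excess factor. A generic $(A,B)$-graph arises by splitting one vertex $v$ of $A$ in two, with both half-edges of the cycle on the same side. The other side, which we call the tail, has at most one leg. It therefore has positive genus. By Lemma~\ref{lm:tree}, the term vanishes unless the tail takes all the genus of $v$.

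We may thus assume that $B$ has a vertex of genus $h\geq1$ whose set of legs $T$ has at most one element. This vertex is unique, because $n\geq5$. Let $*$ be the half-edge at the other vertex of $B$. We obtain
\[
\xi_B^*\alpha(\bh)=\tau_h\otimes\sum_{i:\,h_i=h}\alpha_i ,
\]
where $\alpha_i$ is given by replacing the entry $h_i$ with a symbol $\bullet$ in each summand of Definition~\ref{df:necklace}. A bracket containing $\bullet$ is the alternating sum \eqref{eq:bracket}, with the following rule for the vertex $\bullet$ when $\sigma$ assigns the label $p$ to it:
\begin{itemize}
\item if $T=\emptyset$, it is a vertex of genus zero with legs $p$ and $*$;
\item if $T=\{p\}$, it is a vertex of genus zero with the single leg $*$;
\item otherwise, the term is omitted.
\end{itemize}
These brackets are again invariant under rotation. We claim that
\begin{equation}\label{eq:rules}
[\dots,0,0,\dots]=0,\qquad[\dots,0,\bullet,\dots]+[\dots,\bullet,0,\dots]=0 .
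\end{equation}

Let $p,q$ be the labels at the two displayed positions, and fix all other labels. Let $x,y$ be the half-edges joining these two vertices to the rest of the cycle. We write $\vx{I\,|\,J}$ for the class of the boundary divisor in genus zero with $\{x\}\cup I$ on one side and $J\cup\{y\}$ on the other. As the sums are alternating, it suffices to show that the relevant divisor class is symmetric in $p$ and $q$. This follows from Keel's relations \cite{Kee92}:
\begin{itemize}
\item For the first identity, the class is $\vx{p\,|\,q}=\vx{q\,|\,p}$ on $\Mb_{0,4}$.
\item For the second identity with $T=\emptyset$, the class is $\vx{p\,|\,q,*}+\vx{p,*\,|\,q}$. This is the pullback of $\vx{p\,|\,q}$ under the map forgetting $*$, so it is symmetric.
\item For the second identity with $T=\{p\}$, the class is $\vx{*\,|\,q}$. Exchanging the two labels gives $\vx{q\,|\,*}$, which is the same class. The case $T=\{q\}$ is alike, and for any other singleton $T$ all terms are omitted.
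\end{itemize}
This proves \eqref{eq:rules}.

Now consider the $l$ summands of $\alpha_i$. Those with $j=i$ and $j=i+1$ are, after a rotation,
\[
[\bullet,0,h_{i+1},0,\dots,0,h_{i-1}]\qquad\text{and}\qquad[0,\bullet,h_{i+1},0,\dots,0,h_{i-1}].
\]
They cancel by \eqref{eq:rules}. In every other summand, both neighbours of $\bullet$ are $0$, and
\[
[\dots,0,\bullet,0,\dots]=-[\dots,0,0,\bullet,\dots]=0 .
\]
Hence $\alpha_i=0$ for every $i$.
\end{proof}

\section{Intersection numbers of necklace classes}\label{sec:pairing}

In this section, we construct test classes which are dual to the necklace classes. We then prove Theorem~\ref{thm:main} and Corollary~\ref{cor:false}.

\subsection{The test classes}

Let $\bk=(k_1,\dots,k_l)$ be a composition of $g-1$. Let $B(\bk)$ be the cycle with $2l$ vertices $u_0,u_1,\dots,u_n$ of genera
\[
k_1,\ 0,\ k_2,\ 0,\ \dots,\ k_l,\ 0,
\]
where $u_0$ has no leg and $u_p$ carries the leg $p$ for $1\leq p\leq n$. Let $x_i,y_i$ be the two half-edges of the cycle at the vertex $u_{2i-2}$ of genus $k_i$. Put
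\[
\beta(\bk)=\xi_{B(\bk)*}\Big(\prod_{i=1}^l\lambda_{k_i}\psi_{x_i}^{k_i-1}\Big).
\]
This cycle has dimension $3(g-1)-1-\sum_i(2k_i-1)=g+l-2$. Let $N(\bh,\bk)$ be the number of $j\in\Z/l$ with $(h_j,\dots,h_{j+l-1})=\bk$.

\begin{prop}\label{prop:pairing}
For compositions $\bh$ and $\bk$ of $g-1$ with $l$ parts,
\[
\int_{\Mb_{g,n}}\alpha(\bh)\,\beta(\bk)=-\Big(N(\bh,\bk)+(-1)^{l-1}N(\bar\bh,\bk)\Big)\prod_{i=1}^lc_{k_i}.
\]
\end{prop}

\begin{proof}
Let $A$ be one of the cycles occurring in $\alpha(\bh)$, and let $B=B(\bk)$. Let $\Gamma$ be a generic $(A,B)$-graph whose term in \eqref{eq:GP} contributes to the integral.

\emph{Step 1: $\Gamma$ is a cycle.} Because of the factors $\lambda_{k_i}$, the preimage in $\Gamma$ of each vertex of $B$ is a tree. So $b_1(\Gamma)=1$. Every edge of $\Gamma$ belongs to $A$ or to $B$, so no edge is separating. Hence $\Gamma$ is a cycle. Its legs lie on distinct vertices, in the cyclic order $1,\dots,n$. Since each vertex of $A$ has exactly one leg, there is exactly one edge of $A$ between any two consecutive legs.

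\emph{Step 2: $\Gamma=B$.} The preimage of each vertex of $A$ is a path. By Lemma~\ref{lm:tree}, $\Gamma$ has exactly $l$ vertices of positive genus. Thus exactly one of them lies over each vertex of $B$ of positive genus. By stability, each vertex of genus zero in $\Gamma$ carries a leg. So the vertex $u_0$ and the vertices $u_p$ with $p$ odd do not split. A vertex $u_p$ with $p>0$ even can split only by moving the leg $p$ to a new vertex of genus zero, adjacent to $u_{p-1}$ or to $u_{p+1}$.

Suppose this happens, and let $e$ be the edge from the new vertex to $u_{p\pm1}$. It is an edge of $B$. It is also the only edge between the legs $p$ and $p\pm1$, so it is an edge of $A$. Both ends of $e$ are trivalent vertices of genus zero, so its excess factor vanishes. This is a contradiction, and therefore $\Gamma=B$.

It follows that $A$ is obtained from $B$ by contracting one of the two edges at $u_0$. In the order of the legs, the two contracted graphs have genera
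\begin{equation}\label{eq:two}
(k_1,k_2,0,k_3,0,\dots,k_l,0)\qquad\text{and}\qquad(0,k_2,0,\dots,0,k_l,k_1).
\end{equation}

\emph{Step 3: the multiplicities.} Fix one of the graphs \eqref{eq:two}. We have to count, with weight $\sgn(\sigma)$, the triples consisting of an index $j$ in Definition~\ref{df:necklace}, a permutation $\sigma$, and an isomorphism of the resulting cycle $A$ with the fixed graph. The isomorphism is unique if it exists, and it forces $\sigma$ to be a rotation or a reflection of $\Z/n$.

Both cycles have exactly one pair of adjacent vertices of positive genus. So for each $j$ there is one rotation and one reflection matching these pairs. The rotation preserves all genera for $N(\bh,\bk)$ values of $j$, and has sign $1$. The reflection does so for $N(\bar\bh,\bk)$ values of $j$, and has sign $(-1)^{l-1}$. For each of the two graphs, the weighted count is therefore $N(\bh,\bk)+(-1)^{l-1}N(\bar\bh,\bk)$.

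\emph{Step 4: the integral.} All $2l-1$ edges of $A$ are excess edges, and each edge of $B$ has one end at a trivalent vertex of genus zero. The excess factors of the two graphs \eqref{eq:two} thus add up to
\[
-(\psi_{x_1}+\psi_{y_1})\prod_{i=2}^l\psi_{x_i}\psi_{y_i}.
\]
By Lemma~\ref{lm:tree}, the decoration of $A$ pulls back to $\prod_i\tau_{k_i}$. We multiply by $\prod_i\lambda_{k_i}\psi_{x_i}^{k_i-1}$ and use $\lambda_k\tau_k=\lambda_k\lambda_{k-1}$. By \eqref{eq:hodge}, the integral over $\Mb_B$ equals $-\prod_ic_{k_i}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:vanish}.

The relations in (2) were noted after Definition~\ref{df:necklace}. Choose one composition from each orbit of the dihedral group. If $l$ is even, discard those $\bh$ for which $\bar\bh$ is a rotation of $\bh$, since the relations force $\alpha(\bh)=0$ for them. On the remaining representatives, the pairing of Proposition~\ref{prop:pairing} is a diagonal matrix with non-zero diagonal entries. So their necklace classes are linearly independent in cohomology, which proves (2).

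The first two assertions of (3) are clear from the definition. Let $M$ be the product of $\psi_1^{a_1}\cdots\psi_n^{a_n}$ with a monomial in $\kappa$- and $\lambda$-classes. If two of the $a_p$ are equal, then $M$ is invariant under a transposition, so $\int\alpha(\bh)M=0$. Otherwise, at most one $a_p$ is zero. Each cycle in $\alpha(\bh)$ has $l-1\geq2$ legs on trivalent vertices of genus zero, so $M$ pulls back to zero on it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
In the first case, $l$ is odd and $3\leq l\leq g-1$. There are $\binom{g-2}{l-1}$ compositions of $g-1$ with $l$ parts, and a dihedral orbit has at most $2l=n+1$ elements. The bound now follows from Theorem~\ref{thm:main}.

In the second case, $l$ is even and $4\leq l\leq g-4$. Take $\bh=(g-l-1,2,1,\dots,1)$. Its first entry is at least $3$ and is the unique largest one. This entry is cyclically followed by $2$ in $\bh$ and by $1$ in $\bar\bh$. So $\bar\bh$ is not a rotation of $\bh$, and $\alpha(\bh)\neq0$ in cohomology.
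\end{proof}

\section{Injectivity of clutching pullbacks in degree $2g-2+n$}

In this section, we prove Proposition~\ref{prop:critical}. We use the following form of Ionel's vanishing theorem \cite{Ion02}, \cite[Proposition 2]{FP05}: for $g,n\geq1$, a tautological class of codimension at least $g$ on $\Mb_{g,n}$ is a sum of pushforwards under one-edge clutching maps.

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Let $\gamma$ be a tautological class of degree $j=2g-2+n$ whose one-edge pullbacks all vanish. We may assume that $n$ is even. By the projection formula, $\gamma$ annihilates every tautological class of codimension at least $g$. Since $j/2\geq g$, we get
\[
\gamma\,\kappa_1^{g}=0\qquad\text{and}\qquad\gamma^2=0 .
\]
The class $\kappa_1$ is ample \cite{Cor93}, and $\dim\Mb_{g,n}-j=g-1$. So the first equation says that $\gamma$ is primitive. It is also a real class of type $(j/2,j/2)$. If $\gamma$ were non-zero, the Hodge--Riemann relations on the projective orbifold $\Mb_{g,n}$ would give $\int\gamma^2\kappa_1^{g-1}\neq0$. This contradicts the second equation.
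\end{proof}

\appendix
\section{Example: the counterexample on $\Mb_{4,5}$}

The smallest case is $\bh=(1,1,1)$. It does not need Proposition~\ref{prop:tau}, because $\tau_1=1$. We have $\alpha(1,1,1)=3\,[1,0,1,0,1]$, where the bracket is the alternating sum of all relabellings of the pentagon on the left. Filled vertices have genus zero.

\begin{center}
\begin{tikzpicture}[ell/.style={circle,draw,inner sep=1pt},rat/.style={circle,draw,fill,inner sep=1.3pt}]
\node[ell] (a1) at (234:1.1) {$1$};
\node[rat] (a2) at (162:1.1) {};
\node[ell] (a3) at (90:1.1) {$1$};
\node[rat] (a4) at (18:1.1) {};
\node[ell] (a5) at (306:1.1) {$1$};
\draw (a1)--(a2)--(a3)--(a4)--(a5)--(a1);
\foreach \p/\ang in {1/234,2/162,3/90,4/18,5/306}
 {\draw (a\p)--(\ang:1.6); \node at (\ang:1.85) {$\p$};}
\begin{scope}[xshift=5.5cm]
\node[ell] (b0) at (270:1.1) {$1$};
\node[rat] (b1) at (210:1.1) {};
\node[ell] (b2) at (150:1.1) {$1$};
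\node[rat] (b3) at (90:1.1) {};
\node[ell] (b4) at (30:1.1) {$1$};
\node[rat] (b5) at (330:1.1) {};
\draw (b0)--(b1)--(b2)--(b3)--(b4)--(b5)--(b0);
\foreach \p/\ang in {1/210,2/150,3/90,4/30,5/330}
 {\draw (b\p)--(\ang:1.6); \node at (\ang:1.85) {$\p$};}
\end{scope}
\end{tikzpicture}
\end{center}

The reflection $(15)(24)$ is even, so the bracket is twice a signed sum of $60$ strata of codimension $5$. The only compact type divisors which contribute terms to \eqref{eq:GP} are those of the form $\Mb_{1,1}\times\Mb_{3,6}$ and $\Mb_{1,2}\times\Mb_{3,5}$. On each of them, the pullback is
\[
1\otimes\big([\bullet,0,1,0,1]+[1,0,\bullet,0,1]+[1,0,1,0,\bullet]\big).
\]
By \eqref{eq:rules}, the outer terms cancel and the middle term vanishes. Only Keel's relations are used here, so the pullbacks already vanish modulo the generalised Faber--Zagier relations.

The test class $\beta(1,1,1)$ is the hexagon on the right, with $\lambda_1$ at each vertex of genus one. Since $c_1=1/12$, Proposition~\ref{prop:pairing} gives
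\[
\int_{\Mb_{4,5}}[1,0,1,0,1]\cdot\beta(1,1,1)=-\frac{2}{12^3}=-\frac1{864}.
\]
Hence $[1,0,1,0,1]$ is a non-zero element of $K^{10}_{4,5}$.

\begin{thebibliography}{CKPPPS26}

\bibitem[AC98]{AC98} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

\bibitem[BSS25]{BSS25} X.~Blot, S.~Shadrin and I.~J.~Singh, \emph{Faber's socle intersection numbers via Gromov--Witten theory of elliptic curve}, arXiv:2502.02297.

\bibitem[Chi08]{Chi08} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

\bibitem[CKPPPS26]{CKPPPS26} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton and J.~Schmitt, \emph{A new tautological relation on $\Mb_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem[Con07]{Con07} J.~Conant, \emph{Ornate necklaces and the homology of the genus one mapping class group}, Bull. Lond. Math. Soc. 39 (2007).

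\bibitem[Con85]{Con85} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985).

\bibitem[Cor93]{Cor93} M.~Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. 443 (1993).

\bibitem[CSS21]{CSS21} M.~Costantini, A.~Sauvaget and J.~Schmitt, \emph{Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials}, arXiv:2112.04238.

\bibitem[Fab99]{Fab99} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999.

\bibitem[FP05]{FP05} C.~Faber and R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005).

\bibitem[GP03]{GP03} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

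\bibitem[HPS25]{HPS25} D.~Holmes, G.~Politopoulos and A.~Sauvaget, \emph{DR cycles and strata of differentials with spin parity}, arXiv:2509.03650.

\bibitem[Ion02]{Ion02} E.-N.~Ionel, \emph{Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$}, Invent. Math. 148 (2002).

\bibitem[JPPZ17]{JPPZ17} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

\bibitem[Kee92]{Kee92} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[LPSZ17]{LPSZ17} D.~Lewa\'nski, A.~Popolitov, S.~Shadrin and D.~Zvonkine, \emph{Chiodo formulas for the $r$-th roots and topological recursion}, Lett. Math. Phys. 107 (2017).

\bibitem[Won22]{Won22} Y.~M.~Wong, \emph{An algorithm to compute the fundamental classes of spin components of strata of differentials}, arXiv:2211.16061.

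\end{thebibliography}
\end{document}
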